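\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Zr}{\mathsf{Z}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\overrightarrow{\operatorname{ev}}}
\newcommand{\coev}{\overrightarrow{\operatorname{coev}}}
\newcommand{\tev}{\overleftarrow{\operatorname{ev}}}
\newcommand{\tcoev}{\overleftarrow{\operatorname{coev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
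\DeclareMathOperator{\st}{st}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\begin{document}
\title{The signature of the non-semisimple Hermitian TQFT from quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the signature of the Hermitian TQFT built from unrolled quantum $\slt$, in every degree and on every connected admissible surface. The colors may be arbitrary Hermitian modules with real weights. In positive genus and for simple colors we determine exactly when the form is definite. For an unmarked surface of genus at least two the total signature is $0$ or $1$. This remains true for the zero cohomology class, where the whole mapping class group acts.
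\end{abstract}

\maketitle

\section{Introduction}

A topological quantum field theory can describe a quantum system only if its state spaces carry an inner product, and the signature of that inner product decides what kind of system it is. For the semisimplified categories of quantum groups, Kirillov \cite{Kir} constructed Hermitian forms, and Wenzl \cite{Wen} proved them positive at the principal roots of unity. At other roots of unity the signatures form a Frobenius algebra, found by Deroin and March\'e \cite{DM} and studied further in \cite{Ma,MM}.

Blanchet, Costantino, Geer and Patureau-Mirand \cite{BCGP} built a graded TQFT $\VV=\bigoplus_k\VV_k$ from the non-semisimple category $\cat$ of weight modules over unrolled quantum $\slt$ at $q=e^{\pi i/r}$, $r\notin4\Z$. Geer, Lauda, Patureau-Mirand and Sussan \cite{GLPS1} proved that the Hermitian modules generated by the simple and projective modules with real weights form a Hermitian ribbon category $\mathscr D^\dagger$. They deduced that $\VV$ is Hermitian on admissible surfaces. In \cite{GLPS2} they treated other quantum groups and supergroups, using a criterion that assumes generic semisimplicity; see also \cite{HK}. These theorems give non-degenerate forms but not their signatures. Signs have been worked out for particular braid group representations, for example in \cite{GLPS3,HK}, but we know of no general formula.

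We first remove the restriction on the modules (Theorems \ref{T:ribbon} and \ref{T:main}).

\begin{theo*}
For every $r\ge2$, the category $\cat^\dagger$ of all Hermitian weight modules is a Hermitian ribbon category. For $r\notin4\Z$, the TQFT $\VV$ is Hermitian on admissible surfaces with real cohomology class and arbitrary Hermitian colors of real degree.
\end{theo*}

Our main result (Theorem \ref{T:main}) determines the forms up to isometry. The signature $\sgn$ of a Hermitian form is the number of positive squares minus the number of negative squares. Put $r'=r$ for odd $r$ and $r'=r/2$ for even $r$. Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$, $U_{j+1}=xU_j-U_{j-1}$, and set
\[
p(x)=xU_{r-1}(x),\qquad z=u-u^{-1},\qquad s=u^{2r'/r}.
\]

\begin{theo*}
Let $\Sigma$ be a connected admissible surface of genus $g$, and let $M$ be the tensor product of its colors. Then
\begin{equation}\label{E:main}
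\sum_{k\in\Z}\sgn\VV_k(\Sigma)\,s^{-k}
=(-1)^{r-1}\Big(\frac{r'}{r}\Big)^{g}\sum_{x\,:\;p(x)=z}\big(U_{r-1}(x)\,p'(x)\big)^{g-1}\,[M].
\end{equation}
\end{theo*}

Here $[M]\in\C[x,u^{\pm1}]/(p(x)-z)$ is the product of the classes of the colors in the Witt ring of Hermitian modules. It equals $1$ if there are no marked points, and Theorem \ref{T:witt} gives the class of every simple module. The formula includes integral cohomology classes, for which no basis of colored trivalent graphs is available.

We draw two consequences for mapping class group representations (Theorems \ref{T:definite} and \ref{T:total}).

\begin{theo*}
Let $\Sigma$ be a connected surface of genus $g$ with real cohomology class.
\begin{enumerate}
\item Suppose that $g\ge1$, that $\Sigma$ is admissible, and that its colors are simple. A non-zero space $\VV_k(\Sigma)$ is definite if and only if $-2r'k$ is the highest or the lowest weight of $V_0^{\otimes(2g-2)}\otimes M$, where $V_0$ is the simple module of highest weight $r-1$.
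\item Suppose that $g\ge2$ and that there are no marked points. Whether or not $\Sigma$ is admissible, $\VV(\Sigma)$ has signature $1$ for odd $r$ and $0$ for even $r$.
\end{enumerate}
\end{theo*}

Part (2) covers the zero cohomology class, which is excluded in \cite{GLPS1}. There the form may have a radical, and the full mapping class group acts on the quotient through some $PU(n+1,n)$ or $PU(n,n)$. Two matters are left open. On non-admissible surfaces we prove \eqref{E:main} only modulo $z^{g-1}$. On spheres, \eqref{E:main} decides definiteness in any given case, but we do not list the definite cases.

Several ideas come from earlier work. Correcting a product form by the $R$-matrix goes back to \cite{Kir,Wen}. Signature characters are due to Vogan \cite{Vo}, and were applied to multiplicity spaces for $\slt$ in \cite{KL}. The general theory of forms in additive and abelian categories is that of \cite{QSS}. Writing signatures as traces of powers of a handle element follows \cite{DM,Ma}. What allows us to pass from generic modules to the non-semisimple ones is that our Witt ring has no zero divisors.

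\section{Unrolled quantum $\slt$ and its modules}\label{S:modules}

We use the conventions of \cite[Sections 2 and 3]{GLPS1}. Fix $r\ge2$, and write $q^a=e^{\pi ia/r}$ and $[a]=\sin(\pi a/r)/\sin(\pi/r)$. The Hopf algebra $\overline U{}^H_q\slt$ has generators $E,F,K^{\pm1},H$, with $E^r=F^r=0$ and
\[
\Delta(E)=1\otimes E+E\otimes K,\qquad \Delta(F)=K^{-1}\otimes F+F\otimes1 .
\]
An object $Y$ of $\cat$ is a finite dimensional direct sum of $H$-eigenspaces $Y(\mu)$. On $Y(\mu)$ we have $K=q^\mu$ and $EF-FE=[\mu]$. We say that $Y$ has \emph{degree} $a\in\C/2\Z$ if all its weights are congruent to $a$. The category $\cat$ is ribbon. Its twist is $\theta$, and its braiding is $c=\tau R$, where $\tau$ is the flip and
\[
R=q^{H\otimes H/2}\sum_{n=0}^{r-1}\frac{(q-q^{-1})^n}{[n]!}\,q^{n(n-1)/2}E^n\otimes F^n .
\]
The usual duality maps are $\coev\colon\unit\to V\otimes V^*$ and $\ev\colon V^*\otimes V\to\unit$. The other two are $\tcoev=(\Id\otimes\theta)\,c\,\coev$ and $\tev=\ev\,c\,(\theta\otimes\Id)$.

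We need the following facts from \cite{CGP}. There is one simple module $L_\lambda$ of each highest weight $\lambda\in\C$, and the twist acts on it by $q^{2Q(\lambda)}$, where
\[
Q(\lambda)=\lambda(\lambda+2-2r)/4 .
\]
For $\alpha\in(\C\setminus\Z)\cup r\Z$, the module $V_\alpha=L_{\alpha+r-1}$ is projective. It has a basis $v_0,\dots,v_{r-1}$ with $Fv_j=v_{j+1}$ and $Ev_j=[j][j-\alpha]v_{j-1}$. Modules of non-integral degree are semisimple. For $0\le j\le r-1$ and $l\in\Z$, the module $L_{j+lr}=L_j\otimes L_{lr}$ has dimension $j+1$. If $j\le r-2$, its projective cover has the three Loewy layers
\begin{equation}\label{E:loewy}
L_{j+lr},\qquad L_{j'+(l-1)r}\oplus L_{j'+(l+1)r},\qquad L_{j+lr}\qquad\qquad(j'=r-2-j).
\end{equation}
Projective and injective modules coincide. They form a tensor ideal and are determined by their characters. We write $\sigma^k=L_{2r'k}$.

The modified trace $\mt$ on projective modules is cyclic and compatible with partial traces. For $P$ projective, it pairs $\Hom(Y,P)$ and $\Hom(P,Y)$ non-degenerately. As in \cite{BCGP}, it is normalized by
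\begin{equation}\label{E:d}
\md(\alpha)=\mt(\Id_{V_\alpha})=(-1)^{r-1}\prod_{j=1}^{r-1}\frac{[j]}{[j-\alpha]} .
\end{equation}

The rules $E^\dagger=F$, $K^\dagger=K^{-1}$, $H^\dagger=H$ define an antilinear involution which reverses the product and the coproduct and commutes with the antipode $S$. Sesquilinear forms are antilinear in the first variable. Such a form $h$ on a module is \emph{invariant} if $h(av,w)=h(v,a^\dagger w)$ for all $a$ in the algebra. By \cite[Lemma 4.1]{GLPS1}, invariant forms satisfy
\begin{equation}\label{E:Rdagger}
(h\otimes h')(R\xi,\xi')=(h\otimes h')(\xi,R_{21}^{-1}\xi'),\qquad h(\theta v,\theta w)=h(v,w).
\end{equation}
A \emph{Hermitian module} is an object of $\cat$ with a non-degenerate invariant Hermitian form $(\cdot,\cdot)$. These objects and all module maps between them form the category $\cat^\dagger$.

\section{Hermitian ribbon structure on all weight modules}

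Following Turaev \cite[II.5.1]{Tu}, a ribbon category is \emph{Hermitian} if it has an antilinear contravariant involution $\dagger$, fixing objects, such that
\[
(f\otimes f')^\dagger=f^\dagger\otimes f'^\dagger,\quad c^\dagger=c^{-1},\quad\theta^\dagger=\theta^{-1},\quad\tcoev^\dagger=\ev,\quad\tev^\dagger=\coev .
\]

\subsection{Twisted forms}

\begin{defi}
A \emph{twisted form} on a module is a non-degenerate invariant form $h$ such that $\overline{h(w,v)}=h(v,\theta^{-1}w)$. We write $v^\sharp=h(v,\cdot)$.
\end{defi}

\begin{prop}\label{P:twisted}
Modules with a twisted form constitute a Hermitian ribbon category, in which $f^\dagger$ is the adjoint of $f$ and
\[
h_{V\otimes V'}(\xi,\xi')=(h_V\otimes h_{V'})(\xi,R\xi'),\qquad h_{V^*}(v^\sharp,w^\sharp)=h_V(w,v).
\]
\end{prop}

\begin{proof}
The form $h_{V\otimes V'}$ is non-degenerate. It is invariant because $\dagger$ reverses the coproduct and $R\Delta=\Delta^{op}R$. By \eqref{E:Rdagger} and the identity $\theta_{V\otimes V'}=(\theta\otimes\theta)R_{21}R$,
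\[
\overline{h_{V\otimes V'}(\xi',\xi)}=(h_V\otimes h_{V'})\big(\xi,R_{21}^{-1}(\theta\otimes\theta)^{-1}\xi'\big)=h_{V\otimes V'}(\xi,\theta^{-1}_{V\otimes V'}\xi').
\]
The two forms on a triple product are given by $R_{12}R_{13}R_{23}$ and $R_{23}R_{13}R_{12}$, so they agree. The form $h_{V^*}$ is invariant because $a\,v^\sharp=(S(a)^\dagger v)^\sharp$, and it is twisted because $(\theta v)^\sharp=\theta_{V^*}^{-1}v^\sharp$.

Define $f^\dagger$ by $h(f^\dagger w,v)=h(w,fv)$. It is a module map. Conjugating this equation and using the naturality of $\theta$ gives $f^{\dagger\dagger}=f$. The naturality of $R$ gives $(f\otimes f')^\dagger=f^\dagger\otimes f'^\dagger$. By \eqref{E:Rdagger}, $\theta$ is an isometry, and so is $c$:
\[
h_{V'\otimes V}(c\xi,c\xi')=(h_V\otimes h_{V'})(R\xi,R_{21}R\xi')=h_{V\otimes V'}(\xi,\xi').
\]
In any ribbon category $c\,\tcoev=(\theta^{-1}\otimes\Id)\coev$. Thus $R\,\tcoev(1)=\sum_je_j^*\otimes\theta^{-1}e_j$ for a basis $(e_j)$ of $V$. Since $h_{V^*}(w^\sharp,\varphi)=\varphi(w)$, we get
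\[
h_{V^*\otimes V}\big(w^\sharp\otimes v,\tcoev(1)\big)=h_V(v,\theta^{-1}w)=\overline{\ev(w^\sharp\otimes v)} .
\]
Hence $\tcoev^\dagger=\ev$. Applying $\dagger$ to $(\tev\otimes\Id)(\Id\otimes\tcoev)=\Id$ gives $\tev^\dagger=\coev$.
\end{proof}

This proof uses only \eqref{E:Rdagger} and the compatibility of $\dagger$ with the Hopf structure. It therefore applies to any ribbon category of modules with these properties, with no semisimplicity assumption.

\subsection{Hermitian forms}

We use the half twist $\sqrt\theta$ fixed in \cite[Section 4]{GLPS1}. It is a natural automorphism of the identity functor of $\cat$ with square $\theta$, compatible with duals. It acts on $V_\alpha$ by $q^{(\alpha^2-(r-1)^2)/4}$, on $\unit$ by $1$, and on every other simple module by a scalar of modulus one.

Let $DV$ be the space of antilinear forms on $V$, with the action $(a\varphi)(v)=\varphi(a^\dagger v)$. Then $D$ is an exact contravariant functor on $\cat$, and $DL_\lambda\cong L_{\bar\lambda}$. An invariant form on $V$ is the same as a morphism $V\to DV$. Evaluation makes $V\oplus DV$ a Hermitian module in which both summands are isotropic. We call such a module \emph{hyperbolic}.

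\begin{theo}\label{T:ribbon}
The category $\cat^\dagger$ is a Hermitian ribbon category, with the tensor product and duals that \cite{GLPS1} defines on $\mathscr D^\dagger$. Every object of $\cat$ is a direct summand of an object of $\cat^\dagger$. For an endomorphism $f$ of a projective Hermitian module, $\mt(f^\dagger)=\overline{\mt(f)}$.
\end{theo}

\begin{proof}
Consider the natural automorphism $D(\sqrt\theta_V)\circ\sqrt\theta_{DV}$ of $DV$. Its square is the identity, by \eqref{E:Rdagger} for $V\oplus DV$. By the values listed above it is the identity when $V$ is simple, so it is unipotent for every $V$. Hence it is the identity. In other words, $\sqrt\theta$ preserves every invariant form.

It follows that $h(v,w)=(v,\sqrt\theta\,w)$ is a bijection between Hermitian structures and twisted forms. It preserves adjoints, so Proposition \ref{P:twisted} carries over to $\cat^\dagger$. The Hermitian form on $V\otimes V'$ is the product form corrected by $\tau\sqrt\theta{}^{\,-1}_{V'\otimes V}\,c\,(\sqrt\theta\otimes\sqrt\theta)$, and that on $V^*$ is the dual form. These are the forms of \cite{GLPS1}. Every $V$ is a summand of $V\oplus DV$.

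A projective Hermitian module $P$ is a retract of $V_0\otimes V_0^*\otimes P$, say by maps with $\pi\iota=\Id_P$. Then $\mt(f)$ is $\md(0)$ times the scalar obtained from $\iota f\pi$ by partial trace. The dagger commutes with partial traces, $\iota^\dagger\pi^\dagger=\Id_P$, and $\md(0)$ is real. This proves the last claim.
\end{proof}

From now on all Hermitian modules have real weights, and $h$ denotes the associated twisted form. By the Krull--Schmidt theorem for Hermitian forms \cite[Section 3]{QSS}, a Hermitian module $Y$ is an orthogonal sum of indecomposable modules and of hyperbolic modules $N\oplus DN$ with $N$ indecomposable. We choose such a decomposition and write $Y^\pr$ for the sum of its projective terms. The orthogonal complement of $Y^\pr$ has no projective summand.

\section{The Witt ring of quantum $\slt$-modules}

\subsection{Witt classes}

\begin{defi}
Let $\W$ be the complex vector space generated by the isometry classes $[Y]$ of Hermitian modules with real weights, subject to two relations. An orthogonal sum is the sum of its terms, and $[Y]=0$ if $Y$ has a submodule $N$ with $N=N^\perp$. We write $\W=\bigoplus_{a\in\R/2\Z}\W_a$ for the grading by degree.
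\end{defi}

For real $\lambda$, the invariant forms on $L_\lambda$ are all proportional. The one with $h(v_0,v_0)=q^{Q(\lambda)}$ on a highest weight vector is a twisted form. We give $L_\lambda$ this form and put
\[
\ell_\lambda=e^{\pi i\lambda/2}[L_\lambda],\qquad x=\ell_1,\qquad u=\ell_r,\qquad \vv_\alpha=\ell_{\alpha+r-1}.
\]

\begin{lemma}\label{L:domain}
The $\ell_\lambda$ form a basis of $\W$. The coefficient of $[L_\lambda]$ in $[Y]$ is an integer, at most the Jordan--H\"older multiplicity of $L_\lambda$ in absolute value. The tensor product makes $\W$ a commutative ring without zero divisors, and $u^l\ell_\lambda=\ell_{\lambda+lr}$.
\end{lemma}

\begin{proof}
Write $-Y$ for $Y$ with the opposite form. If $N\subset Y$ is an isotropic submodule, the diagonal copy of $N^\perp$ in $Y\oplus-(N^\perp/N)$ is its own orthogonal. Hence $[-Y]=-[Y]$ and $[Y]=[N^\perp/N]$. A simple submodule is either isotropic or an orthogonal summand. By induction, $[Y]$ is a sum of terms $\pm[L]$ taken over some of the composition factors of $Y$.

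The signature character $\sum_\mu\sgn Y(\mu)\,y^\mu$ is well defined on $\W$. On $L_\lambda$ its leading term is $\pm y^\lambda$, so the $\ell_\lambda$ are independent.

If $N=N^\perp$ in $Y$, then $N\otimes Y'$ is its own orthogonal in $Y\otimes Y'$, because $R$ preserves it. So $\W$ is a ring. It is commutative because $c$ is an isometry. We have $Q(\lambda+\mu)=Q(\lambda)+Q(\mu)+\lambda\mu/2$, so the highest weight vector of $L_\lambda\otimes L_\mu$ has $h$-norm $q^{Q(\lambda+\mu)}$. Comparing signature characters shows that $\ell_\lambda\ell_\mu$ equals $\ell_{\lambda+\mu}$ plus terms of lower weight. Thus there are no zero divisors. No lower terms occur when $L_\mu$ is one dimensional.
\end{proof}

In particular $s^k=\ell_{2r'k}=\pm[L_{2r'k}]$. We always give $\sigma^k$ the form whose class is $s^k$.

\subsection{A presentation}

\begin{lemma}\label{L:x}
If $\lambda\in\R\setminus\Z$ or $\lambda\in\{1,\dots,r-2\}$, then $x\ell_\lambda=\ell_{\lambda+1}+\sgn([\lambda][\lambda+1])\,\ell_{\lambda-1}$.
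\end{lemma}

\begin{proof}
Here $L_\lambda\otimes L_1\cong L_{\lambda+1}\oplus L_{\lambda-1}$. The summands are orthogonal, being non-isomorphic simple modules. Let $e_0$ and $e_1=Fe_0$ be the basis of $L_1$. The second summand has the highest weight vector $w=v_1\otimes e_0-q[\lambda]\,v_0\otimes e_1$. It is orthogonal to $F(v_0\otimes e_0)=v_1\otimes e_0+q^{-\lambda}v_0\otimes e_1$, and modulo this vector
\[
w\equiv(1+q^{\lambda+1}[\lambda])\,v_1\otimes e_0=q^\lambda[\lambda+1]\,v_1\otimes e_0 .
\]
The coefficient of $v_1\otimes e_0$ in $Rw$ is $q^{(\lambda-2)/2}$, and $h(v_1,v_1)=[\lambda]q^{Q(\lambda)}$. Therefore
\[
h(w,w)=[\lambda][\lambda+1]\,q^{Q(\lambda)+Q(1)-\lambda/2-1}=-[\lambda][\lambda+1]\,q^{Q(\lambda-1)} .
\]
So $[L_\lambda][L_1]=[L_{\lambda+1}]-\sgn([\lambda][\lambda+1])[L_{\lambda-1}]$. Now multiply by $e^{\pi i(\lambda+1)/2}$.
\end{proof}

Define $f_m$ for $m\in\Z$ by $f_m=U_{r-1-m}(x)+u\,U_{m-1}(x)$ for $0\le m\le r$, and by $f_{m+r}=uf_m$.

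\begin{theo}\label{T:witt}
\leavevmode
\begin{enumerate}
\item We have $\W_0\oplus\W_1=\C[x,u^{\pm1}]/(p(x)-z)$, and $\ell_{j+lr}=u^lU_j(x)$ for $0\le j\le r-1$.
\item There is a homomorphism $a\mapsto\rho^a$ from $\R$ to the multiplicative group of the fraction field of $\W$ such that
\[
\rho^1=\frac{U_{r-1}(x)}{U_{r-2}(x)+u^{-1}},\qquad \vv_{m+a}=f_m\,\rho^a\quad(m\in\Z,\ 0<a<1).
\]
Moreover $\vv_a=U_{r-1}(x)\rho^a$ for $|a|<1$.
\end{enumerate}
\end{theo}

\begin{proof}
Lemmas \ref{L:domain} and \ref{L:x} give $\ell_{j+lr}=u^lU_j$. Fix $0<a<1$ and put $w_m=\vv_{m+a}$. The number $[\alpha-1][\alpha]$ is negative exactly for $\alpha\in(0,1)+r\Z$, so
\[
xw_0=w_1-w_{-1},\qquad xw_m=w_{m+1}+w_{m-1}\quad(1\le m\le r-1),\qquad w_{m+r}=uw_m .
\]
The last two relations give $uw_0=w_r=U_{r-1}w_1-U_{r-2}w_0$. Thus the identity
\begin{equation}\label{E:wm}
U_{r-1}w_m=f_mw_0
\end{equation}
holds for $m=0,1$. It follows for $0\le m\le r$ by the recursion, and then for all $m$. The first relation now reads $p(x)w_0=(f_1-f_{-1})w_0=zw_0$, so $p(x)=z$. The resulting map from $\C[x,u^{\pm1}]/(p(x)-z)$ to $\W_0\oplus\W_1$ takes a basis to a basis. This proves (1).

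Next we claim that $\vv_a\vv_b=\vv_{a+b}\vv_0$ whenever $a,b,a+b\in(-1,1)$. Suppose that $a+b\neq0$, and consider $V_{a+tb}\otimes V_{(1-t)b}$ for $t\in[0,1]$. In the standard bases, the action and the form $h$ are continuous in $t$. For every $t$ the module is the orthogonal sum of the $V_{a+b+n}$ with $n=1-r,3-r,\dots,r-1$. The highest weight line of each summand varies continuously and is never isotropic. So the Witt class is independent of $t$, which is the claim. The case $b=-a\ne0$ follows from $\vv_a\vv_{-a}\vv_{a/2}=\vv_a\vv_{-a/2}\vv_0=\vv_{a/2}\vv_0^2$.

Hence $a\mapsto\vv_a/\vv_0$ extends from $(-1,1)$ to a homomorphism $a\mapsto\rho^a$ on $\R$. As $\vv_0=U_{r-1}$, equation \eqref{E:wm} says that $\vv_{m+a}=f_m\rho^a$. Finally $\rho^1=\vv_a/\vv_{a-1}=f_0/f_{-1}$.
\end{proof}

\subsection{The handle class}

Let $a\in\R/2\Z$ be non-integral. Choose a set $\Gamma_a$ of representatives modulo $2r'$ of those $\gamma$ for which $V_\gamma$ has degree $a$. It has $r'$ elements. Define
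\[
\HH_a=\bigoplus_{\gamma\in\Gamma_a}V_\gamma\otimes V_\gamma^* ,
\]
where the sum is orthogonal and the form on the term indexed by $\gamma$ is multiplied by $\md(\gamma)^{-1}$.

\begin{lemma}\label{L:handle}
For every such $a$, the class of $\HH_a$ is $\Theta=\frac{r'}{r}U_{r-1}(x)p'(x)$.
\end{lemma}

\begin{proof}
The highest weight vector $v_{r-1}^\sharp$ of $V_\gamma^*\cong V_{-\gamma}$ has norm
\begin{equation}\label{E:lowest}
h(v_{r-1},v_{r-1})=q^{(\gamma^2-(r-1)^2)/4}\prod_{j=1}^{r-1}[j][j-\gamma].
\end{equation}
By \eqref{E:d}, $[V_\gamma^*]=(-1)^{r-1}\sgn\md(\gamma)\,[V_{-\gamma}]$. So the term indexed by $\gamma$ has class $\vv_\gamma\vv_{-\gamma}$.

This class is $r$-periodic in $\gamma$. If $m<\gamma<m+1$ with $0\le m\le r-1$, it equals $f_mf_{-m-1}f_0/f_{-1}$. Put $(A,A',B,B')=(U_m,U_{m-1},U_{r-1-m},U_{r-2-m})$. Then $f_m=B+uA'$ and $f_{-m-1}=u^{-1}A+B'$, so
\[
f_mf_{-m-1}-f_{-1}(AB+A'B')=xU_{r-1}A'B'+AA'+BB'-U_{r-2}(AB+A'B').
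\]
Substituting $U_{r-1}=AB-A'B'$ and $U_{r-2}=AB'+A'B-xA'B'$ turns the right side into
\[
AA'(1-B^2+xBB'-B'^2)+BB'(1-A^2+xAA'-A'^2).
\]
This vanishes, since $U_j^2-xU_jU_{j-1}+U_{j-1}^2=1$. Therefore
\[
\vv_\gamma\vv_{-\gamma}=U_{r-1}\,(U_mU_{r-1-m}+U_{m-1}U_{r-2-m}).
\]
We have $\sum_{i+j=n}U_iU_j=U_{n+1}'$ and $p=U_r+U_{r-2}$, so the sum over $0\le m\le r-1$ is $U_{r-1}p'$. For odd $r$, each $m$ occurs once in $\Gamma_a$. For even $r$, the $m$ of one parity occur. The symmetry $m\mapsto r-1-m$ shows that they contribute half of the sum.
\end{proof}

\subsection{Invariant vectors in projective modules}

The domain $\W_0$ is free of rank $r'$ over $\C[s^{\pm1}]$. So $\mathbb K=\W_0\otimes_{\C[s^{\pm1}]}\C(s)$ is a field. Let $\Tr\colon\mathbb K\to\C(s)$ be its trace. Each $\W_a\otimes\C(s)$ is a line over $\mathbb K$, because multiplication by a non-zero element of $\W_{-a}$ embeds it in $\mathbb K$. Hence $\Tr(\phi)$ is also the trace of $\phi$ acting on $\W_a\otimes\C(s)$. Explicitly,
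\begin{equation}\label{E:Tr}
\Tr(\phi)=\frac{r'}{r}\sum_{x\,:\;p(x)=z}\phi(x,u).
\end{equation}
Indeed, the sum is the trace of $\phi$ on $\W_0\oplus\W_1$ over $\C(u)$. For even $r$ we have $s=u$, and the two degrees contribute equally. For odd $r$, a basis of $\W_0$ over $\C[s^{\pm1}]$ is a basis of $\W_0\oplus\W_1$ over $\C[u^{\pm1}]$.

For a projective Hermitian module $P$ of degree $0$, let $I(P)$ be the space $\Hom(\unit,P)$ with the form $(f,f')\mapsto\mt(f'f^\dagger)$. This form is non-degenerate, and it is Hermitian by Theorem \ref{T:ribbon}.

\begin{prop}\label{P:sphere}
We have $\sum_k\sgn I(P\otimes\sigma^k)\,s^{-k}=\Tr([P]/\Theta)$.
\end{prop}

\begin{proof}
Denote the left side by $\epsilon(P)$. It is a Laurent polynomial. Let $Y$ be Hermitian of degree $0$, and let $\gamma\equiv\delta$ modulo $2$ be real and non-integral. The map $\varphi\mapsto(\varphi\otimes\Id)\coev$ is an isometry
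\begin{equation}\label{E:mult}
\Hom(V_\delta,Y\otimes V_\gamma)\cong I(Y\otimes V_\gamma\otimes V_\delta^*),
\end{equation}
where the form on the left is $\md(\delta)$ times the scalar $\varphi^\dagger\varphi'$. Since $Y\otimes V_\gamma$ is semisimple, the signature of $\varphi^\dagger\varphi'$ is the coefficient of $[V_\delta]$ in $[Y][V_\gamma]$. The $\vv_\gamma$ with $\gamma\in\Gamma_a$ form a basis of $\W_a$ over $\C[s^{\pm1}]$. Summing over $\gamma=\delta\in\Gamma_a$ therefore gives
\begin{equation}\label{E:torus}
\epsilon(Y\otimes\HH_a)=\Tr[Y],\qquad \dim I(Y\otimes\HH_a)=r'\dim Y(0).
\end{equation}

Now fix $P$, and suppose that $N=N^\perp$ in $Y$. Then $X=P\otimes N\otimes\sigma^k$ is projective and is its own orthogonal in $P\otimes Y\otimes\sigma^k\cong X\oplus DX$. By cyclicity of $\mt$, the subspace $\Hom(\unit,X)$ of $I(P\otimes Y\otimes\sigma^k)$ is isotropic. It has half the dimension, because
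\[
\dim\Hom(\unit,DX)=\dim\Hom(X,\unit)=\dim\Hom(\unit,X).
\]
So $\epsilon(P\otimes Y)=0$. It follows that $[Y]\mapsto\epsilon(P\otimes Y)$ is a well defined $\C[s^{\pm1}]$-linear form on $\W_0$. By \eqref{E:torus} and Lemma \ref{L:handle}, it agrees with $\phi\mapsto\Tr([P]\phi/\Theta)$ on $\Theta\W_0$. This ideal spans $\mathbb K$ over $\C(s)$, so the two forms agree at $\phi=1$.
\end{proof}

\section{The signature of the non-semisimple TQFT}

In the rest of the paper $r\notin4\Z$.

\subsection{The state spaces and their pairing}

We use the decorated surfaces and cobordisms of \cite{BCGP}; see \cite{BCGP2} for a summary. A surface carries signed colored framed points, base points, a Lagrangian, and a compatible class $\omega$ with values in $\C/2\Z$. A cobordism carries a colored ribbon graph, such a class, and an integer called the signature defect. A surface or cobordism is \emph{admissible} if each component has a projective color or a closed curve on which $\omega$ is non-integral.

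The space $\mathsf V(\Sigma)$ is spanned by the admissible cobordisms $\emptyset\to\Sigma$, modulo the kernel of their pairing with cobordisms $\Sigma\to\emptyset$ through the invariant $\Zr$. As in \cite{GLPS1}, we put $\VV_k(\Sigma)=\mathsf V(\Sigma\sqcup\hS_k)$. Here $\hS_k$ is the sphere of \cite{BCGP} with points $(V_0,+),(\sigma^k,+),(V_0,-)$. We use the following results of \cite{BCGP}. The third is called relative modularity in \cite{DR}.

\begin{enumerate}
\item[(Z1)] Let a closed connected manifold with graph $T$ and defect $n$ be obtained by surgery on an $m$-component link $L$. If $\omega$ is non-integral on all meridians of $L$, then $\Zr=\eta\lambda_0^m\delta_0^{\,n-\sgn L}F'(L\cup T)$. Here $F'$ is the graph invariant defined by $\mt$, the link carries Kirby colors, $|\delta_0|=1$, $\eta=1/(r\sqrt{r'})$ and $\lambda_0=\sqrt{r'}/r^2$. If $T$ has a projective edge, the condition on meridians can always be arranged. One writes the color of that edge as a retract of some $V_\beta\otimes X$, with $\beta$ real and generic, and slides the $V_\beta$ strand over components of $L$.

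\item[(Z2)] The space $\mathsf V$ of a surface is spanned by the admissible decorations of any one connected manifold that it bounds. Skein relations hold in balls with admissible complement. Each of the following multiplies a vector by a non-zero scalar: erasing a knot colored by $\sigma^l$, changing the defect, and changing $\omega$ by a coboundary at the base point of $\hS_k$.

\item[(Z3)] Let $\alpha-\beta\in2\Z$. A $0$-framed unknot with a Kirby color, encircling two strands $V_\alpha\otimes V_\beta^*$, acts by $0$ if $\alpha-\beta\notin2r'\Z$. It acts by $r^3\md(\alpha)^{-1}\coev\,\tev$ if $\alpha=\beta$. (The case $\alpha=\beta=0$ follows from the generic case by continuity.)
\end{enumerate}

Statement (Z3) also applies to a surgery component on whose meridian $\omega$ is integral. To see this, slide a generic strand over the component, apply (Z3), and pull the strand back through the gap. If a strand $\sigma^k$ also passes through the unknot, it contributes the factor $q^{\pm2r'kb}$, where $b$ is the value of $\omega$ on the meridian.

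Call a surface or cobordism \emph{Hermitian} if $\omega$ is real and the colors are Hermitian modules. The cobordism $w^\dagger$ is obtained from $w$ by reversing orientations, taking adjoints of coupons and negating the defect \cite[Proposition 5.4]{GLPS1}. Theorem \ref{T:ribbon} gives $F'(T^\dagger)=\overline{F'(T)}$ for all Hermitian graphs with a projective edge. Kirby colors of real degree have real coefficients. So, as in \cite[Lemma 5.5]{GLPS1}, (Z1) shows that $\dagger$ conjugates $\Zr$. Consequently
\begin{equation}\label{E:pairing}
\langle w,w'\rangle=\Zr(w^\dagger\circ w')
\end{equation}
defines a Hermitian form on the subspace of $\VV_k(\Sigma)$ spanned by Hermitian cobordisms. This is the form of \cite{GLPS1}. A different Hermitian structure on $\sigma^k$ would only multiply it by a real scalar.

\subsection{Handle modules}

Let $\Sigma$ be a connected Hermitian surface of genus $g$. Let $M$ be the tensor product of its colors, with duals at negative points. It has degree $0$. Gather the marked points in a disc. The cylinder that merges them by an identity coupon induces an isomorphism on $\VV_k$ whose inverse is induced by its dagger. So we may assume that there is a single point, colored by $M$. Choose a handlebody bounded by $\Sigma$, and let $a_i,b_i$ be the values of $\omega$ on its meridians and longitudes.

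\begin{prop}\label{P:gram}
There are Hermitian modules $\HH_{a,b}$ of degree $0$, indexed by $a,b\in\R/2\Z$ and isometric to $\HH_a$ for non-integral $a$, with the following property. Suppose that $g\ge1$ or that $M$ is projective, and put
\[
Y=M\otimes\HH_{a_1,b_1}\otimes\dots\otimes\HH_{a_g,b_g}.
\]
Then Hermitian cobordisms span $\VV_k(\Sigma)$. The quotient of $\VV_k(\Sigma)$ by the radical of \eqref{E:pairing} is isometric to $I(Y^\pr\otimes\sigma^k)$ with its form multiplied by $(-1)^{r-1}$. If $\Sigma$ is admissible, the radical is zero.
\end{prop}

\begin{proof}
\emph{Spanning vectors.} For each $a$, choose a projective Hermitian module $G_a$ of degree $a$ such that every indecomposable projective of that degree is a summand of some $G_a\otimes\sigma^l$. For non-integral $a$ take $G_a=\bigoplus_{\gamma\in\Gamma_a}V_\gamma$. Put $X=M\otimes\bigotimes_i(G_{a_i}\otimes G_{a_i}^*)$. This module is projective.

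Apply (Z2) to the handlebody with a ball removed. Push a finger of a $V_0$-colored edge across each meridian disc, and fuse the strands that meet the disc. The resulting color is projective, so its identity is a sum of maps factoring through modules $G_{a_i}\otimes\sigma^l$. The rest of the graph lies in $S^2\times[0,1]$ and misses a vertical arc, so it can be replaced by one coupon. As $\sigma^l$ is invertible, each $\sigma^l$ strand running through a handle detaches from the coupon and can be erased. Thus $\VV_k(\Sigma)$ is spanned by cobordisms $w(f)$ with one strand $G_{a_i}$ through the $i$th handle and one coupon
\[
f\colon\unit\to X\otimes V_0\otimes\sigma^k\otimes V_0^* .
\]
The class $\omega$ is determined by its boundary values and its value on an arc joining the two base points. By (Z2) we may take this value and the defect to be zero. Then $w(f)$ is Hermitian.

If $\Sigma$ is admissible, cobordisms $\Sigma\sqcup\hS_k\to\emptyset$ are admissible and can be viewed as vectors for the opposite surface. By the same argument they are spanned by the $w(f)^\dagger$. So the radical is zero.

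\emph{The pairing.} The manifold $w(f)^\dagger\circ w(f')$ is a connected sum of $g+1$ copies of $S^1\times S^2$. Its defect is zero, since its two halves determine the same Lagrangian. It has the usual surgery presentation by a $0$-framed unlink $K_0\cup\dots\cup K_g$, with $f'$ at the bottom and $f^\dagger$ at the top. For $i\ge1$, the two $G_{a_i}$ legs of $f'$ are joined by a cap, those of $f^\dagger$ are joined by a cup, and $K_i$ links this cap with this cup. The meridian of $K_i$ is the $i$th longitude. The other legs run vertically, and $K_0$ encircles $V_0\otimes\sigma^k\otimes V_0^*$. The meridian of $K_0$ is the double of the chosen arc, so $\omega$ vanishes on it.

Let $\Pi_{a,b}\in\End(G_a\otimes G_a^*)$ be $\lambda_0$ times the value of the tangle formed by such a cap, unknot and cup. For integral $b$ we first perform the slide of (Z1) inside this tangle, using a $G_a$ strand. Put
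\[
\Pi=\Id_M\otimes\bigotimes_i\Pi_{a_i,b_i}\otimes\Id_{\sigma^k},\qquad
e=(\Id_{\sigma^k}\otimes\tev_{V_0})(c_{V_0,\sigma^k}\otimes\Id),\qquad \hat f=(\Id_X\otimes e)f .
\]
By (Z3), $K_0$ acts as $r^3\md(0)^{-1}e^\dagger e$. Since $\eta\lambda_0r^3=1$ and $\md(0)=(-1)^{r-1}$, we obtain
\begin{equation}\label{E:gram}
\langle w(f),w(f')\rangle=(-1)^{r-1}\,\mt\big(\Pi\,\hat f'\,\hat f^\dagger\big).
\end{equation}
The surjection $\Id_X\otimes e$ splits, so $\hat f$ ranges over all of $\Hom(\unit,X\otimes\sigma^k)$.

\emph{The modules $\HH_{a,b}$.} Take $g=1$, $k=0$ and $M=(G_a\otimes G_a^*)^*$. The partial traces of the maps $\hat f'\hat f^\dagger$ over $M$ then exhaust $\End(G_a\otimes G_a^*)$. As \eqref{E:gram} is Hermitian and $\mt$ is non-degenerate, $\Pi_{a,b}^\dagger=\Pi_{a,b}$. Define $\HH_{a,b}$ to be $(G_a\otimes G_a^*)/\ker\Pi_{a,b}$ with the form $(\cdot,\Pi_{a,b}\,\cdot)$. For non-integral $a$, (Z3) shows that $\Pi_{a,b}$ is the scalar $\lambda_0r^3\md(\gamma)^{-1}$ on $V_\gamma\otimes V_\gamma^*$, and zero on $V_\gamma\otimes V_\delta^*$ for $\gamma\ne\delta$. Hence $\HH_{a,b}$ is isometric to $\HH_a$.

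In general, the projection $\pi\colon X\otimes\sigma^k\to Y\otimes\sigma^k$ satisfies $\pi^\dagger\pi=\Pi$. Let $\pi_1$ be its component in $Y^\pr\otimes\sigma^k$, and $\pi_2$ its component in the orthogonal complement. Each indecomposable summand of $X\otimes\sigma^k$ is injective with simple socle, and cannot embed in that complement. So $\pi_2$ kills the socle, and $\pi_2\hat f'=0$. Thus \eqref{E:gram} equals $(-1)^{r-1}\mt\big(\pi_1\hat f'(\pi_1\hat f)^\dagger\big)$. Since $\pi_1$ is a split surjection, the proposition follows.
\end{proof}

\begin{lemma}\label{L:allhandles}
For all $a$ and $b$ we have $[\HH_{a,b}]=\Theta$, and the character of $\HH_{a,b}$ is $r'$ times that of $V_0\otimes V_0$.
\end{lemma}

\begin{proof}
For non-integral $a$ this follows from Lemma \ref{L:handle} and the definition of $\HH_a$. Let $a$ be integral. Fix $\gamma\in\R\setminus\Z$, and let $\delta\equiv\gamma$ modulo $2$. Start from the torus with values $(a,b)$ and color $V_\gamma\otimes V_\delta^*$, and split the marked point in two. Move the point $V_\gamma$ once around the longitude and merge the points again. The new values $(a',b')$ do not depend on $\delta$, and $a'=a\pm(\gamma+r-1)$ is non-integral. The state spaces are isometric, so Proposition \ref{P:gram} gives
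\[
I(\HH_{a,b}\otimes V_\gamma\otimes V_\delta^*)\cong I(\HH_{a'}\otimes V_\gamma\otimes V_\delta^*)\qquad\text{for all such }\delta .
\]
By \eqref{E:mult}, the semisimple modules $\HH_{a,b}\otimes V_\gamma$ and $\HH_{a'}\otimes V_\gamma$ are isometric. We may cancel $V_\gamma$ both in $\W$ and in the ring of characters.
\end{proof}

\subsection{The signature formula}

\begin{theo}\label{T:main}
For every admissible Hermitian surface, \eqref{E:pairing} is a non-degenerate Hermitian form on each $\VV_k$. For a Hermitian cobordism $N$ between such surfaces, $\VV(N^\dagger)$ is adjoint to $\VV(N)$. If $\Sigma$ is connected, admissible and Hermitian, then \eqref{E:main} holds. If moreover $g\ge1$, then $\dim\VV_k(\Sigma)$ is $r'^{\,g}$ times the multiplicity of the weight $-2r'k$ in $V_0^{\otimes(2g-2)}\otimes M$.
\end{theo}

\begin{proof}
Let $\Sigma$ be connected and admissible. Either $M$ is projective, or $g\ge1$ and the handlebody can be chosen with $a_1$ non-integral. In both cases Proposition \ref{P:gram} applies, and $Y$ is projective. By Lemma \ref{L:allhandles} and Proposition \ref{P:sphere}, the left side of \eqref{E:main} is $(-1)^{r-1}\Tr(\Theta^{g-1}[M])$. By \eqref{E:Tr}, this is the right side.

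Projective modules are determined by their characters. So Lemma \ref{L:allhandles} allows us to compute $\dim\VV_k(\Sigma)$ with all $a_i$ non-integral, and \eqref{E:torus} gives the stated value. (For simple projective colors this is the Verlinde formula of \cite{BCGP}.)

The monoidal structure of $\VV$ is induced by Hermitian cobordisms between the spheres $\hS_k$. Hence Hermitian cobordisms also span the state spaces of a disconnected admissible surface and of its opposite. This gives non-degeneracy in general. Adjointness follows from $(N\circ w)^\dagger=w^\dagger\circ N^\dagger$.
\end{proof}

\begin{example}
Let $r=3$, and let $\Sigma$ be admissible with no marked points. Then $x^3=x+z$ and $\Theta=1-x^2+3zx$. For $g=2,3,4$, the right side of \eqref{E:main} is $1$, $1$ and $81z^4-12z^2+1$, where $z^2=s-2+s^{-1}$. The numbers of positive and negative squares on $\VV_k(\Sigma)$ are as follows.
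\[
\begin{array}{|c|c|c|c|}
\hline
 & k=0 & k=\pm1 & k=\pm2\\ \hline
g=2 & (14,13) & & \\
g=3 & (257,256) & (54,54) & \\
g=4 & (5966,5455) & (1857,2193) & (81,0)\\ \hline
\end{array}
\]
\end{example}

\section{Implications for mapping class group representations}

The mapping classes that preserve the colored points and $\omega$ act projectively on each $\VV_k(\Sigma)$. They preserve \eqref{E:pairing}, as in \cite[Proposition 5.8]{GLPS1}. We now examine the unitary groups that receive these representations.

\subsection{Definite state spaces}

\begin{theo}\label{T:definite}
Let $\Sigma$ be a connected admissible Hermitian surface of genus $g\ge1$ with simple colors, and suppose that $\VV_k(\Sigma)\ne0$. Then $\VV_k(\Sigma)$ is definite if and only if $-2r'k$ is the highest or the lowest weight of $V_0^{\otimes(2g-2)}\otimes M$.
\end{theo}

\begin{proof}
Fix a non-integral $a$ and put $Y=M\otimes\HH_a^{\otimes(g-1)}\otimes\sigma^k$. The condition says that $0$ is an extreme weight of $Y$. By Theorem \ref{T:main}, $\VV_k(\Sigma)$ has dimension $r'\dim Y(0)$, and up to sign its signature is the constant term of $\Tr[Y]$.

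For $j\le r-1$, the sum of $U_j$ over the roots of $p(x)=z$ does not depend on $z$, by Newton's identities. For even $j$ it therefore equals
\[
U_j(0)+\sum_{m=1}^{r-1}U_j\big(2\cos(\pi m/r)\big)=(-1)^{j/2}+r-1-j .
\]
The simple modules having the weight $0$ are the $L_j$ with $j$ even and $0\le j\le r-1$. Let $m_j$ be the Jordan--H\"older multiplicity of $L_j$ in $Y$, and $n_j$ the coefficient of $\ell_j$ in $[Y]$. Then $|n_j|\le m_j$, and
\begin{equation}\label{E:compare}
\dim\VV_k(\Sigma)=r'\sum_jm_j,\qquad
\pm\sgn\VV_k(\Sigma)=\frac{r'}{r}\sum_jn_j\big((-1)^{j/2}+r-1-j\big).
\end{equation}
The last factor equals $r$ for $j=0$, and has absolute value less than $r$ for $j\ge2$.

\emph{Suppose that $0$ is extreme.} Then $m_j=0$ for $j\ge2$, and signature characters give $n_0=\sgn Y(0)$. Each non-zero vector of $Y(0)$ generates a submodule whose zero weight space is a line, so $\sqrt\theta=1$ on $Y(0)$. On a tensor product of highest weight spaces, or of lowest weight spaces, $R$ acts by a scalar. So it suffices to show that the extreme weight spaces of $\HH_a$ are definite. By \eqref{E:lowest}, the vectors $v_0\otimes v_{r-1}^\sharp$ and $v_{r-1}\otimes v_0^\sharp$ of $V_\gamma\otimes V_\gamma^*$ both have norm $\prod_j[j][j-\gamma]$. After division by $\md(\gamma)$, its sign is independent of $\gamma$. Hence $|n_0|=m_0$, and $\VV_k(\Sigma)$ is definite.

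\emph{Suppose that $0$ is not extreme and $r\ge3$.} By \eqref{E:compare} it suffices to find $j\ge2$ with $m_j>0$. If there were none, $FE$ and $EF$ would be nilpotent on $Y(0)$. We show that their trace is positive.

The weights of $Y$ are symmetric about some $\mu$. We assume $\mu\le0$; otherwise exchange $E$ and $F$ and use negative weights. Put $d_j=\dim Y(2j)$. We have
\[
\tr(FE|Y(\nu))=\tr(EF|Y(\nu+2))=\tr(FE|Y(\nu+2))+[\nu+2]\dim Y(\nu+2).
\]
Since $[2]+[4]+\dots+[2j]=[j][j+1]$, this gives
\[
\tr(FE|Y(0))=\sum_{j\ge1}[2j]\,d_j=\sum_{j\ge1}(d_j-d_{j+1})[j][j+1].
\]
Up to a positive factor and the shift by $\mu$, the character of $Y$ is that of a tensor product of classical simple $\slt$-modules of dimension at most $r$. By the Clebsch--Gordan rule and induction, the highest weights of the summands of such a product form a progression $\nu_0,\nu_0+2,\dots,\nu_1$ with $\nu_0\le r-1$. So for $j\ge1$ we have $d_j\ge d_{j+1}$, with strict inequality exactly when $\nu_0\le2j-\mu\le\nu_1$. Also $[j][j+1]\ge0$ for every integer $j$. All terms of the sum are therefore non-negative.

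As $0$ is not extreme, $2-\mu\le\nu_1$. Hence the least $j\ge1$ with $2j-\mu\ge\nu_0$ satisfies $d_j>d_{j+1}$. Either $j=1$ or $2j\le r-1$. In both cases $j\le r-2$, so $[j][j+1]>0$ and the trace is positive.

\emph{Suppose that $0$ is not extreme and $r=2$.} Here $\Theta=x^2=z$, $\rho^1=(u-1)/x$, and $\Tr$ is the identity. A two dimensional simple module is some $V_{2l+\alpha}$ with $|\alpha|<1$, and $\vv_{2l+\alpha}=u^lx\rho^\alpha$. Let $M$ have $n$ such factors, and let $\kappa$ be the sum of their parameters $\alpha$. Since $M$ has degree $0$, $\kappa$ is an integer congruent to $n$ modulo $2$. Up to sign and a power of $u$,
\[
[Y]=(u-1)^A(u+1)^B,\qquad A=g-1+\tfrac{n+\kappa}{2},\qquad B=g-1+\tfrac{n-\kappa}{2}.
\]
For some $m$ with $0<m<A+B$, the space $\VV_k(\Sigma)$ has dimension $\binom{A+B}{m}$ and signature $\pm\sum_i(-1)^i\binom Ai\binom B{m-i}$. Either $n>0$ and $|\kappa|<n$, or $n=0$ and $g\ge2$. In both cases $A,B\ge1$. So terms of both signs occur in the sum, and the form is indefinite.
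\end{proof}

\subsection{Dropping admissibility}

On a non-admissible surface the form \eqref{E:pairing} may be degenerate, but its signature is still defined. To compute it we must separate $Y^\pr$ from $Y$.

The ring $\mathsf A=\C[x,u^{\pm1}]/(U_{r-1})$ has the basis $u^lU_j$ with $l\in\Z$ and $0\le j\le r-2$. As a vector space, we identify it with the span in $\W$ of the classes of the non-projective simple modules $L$. For a Hermitian module $Y$ with integer weights, define
\[
\st(Y)=\sum_Ln_L\,[L]\in\mathsf A ,
\]
where $n_L$ is the signature of the form $\varphi^\dagger\varphi'$ on $\Hom(L,Y)$.

\begin{lemma}\label{L:st}
We have $[Y]=[Y^\pr]+\st(Y)$ in $\W$, and $\st(Y\otimes Y')=\st(Y)\st(Y')$ in $\mathsf A$.
\end{lemma}

\begin{proof}
Let $N$ be indecomposable with integer weights, and neither simple nor projective. By \eqref{E:loewy} and the injectivity of projectives, $N$ has Loewy length two, and its socle equals its radical. Call $l$ modulo $2$ the parity of $L_{j+lr}$. Split the projective cover of $N$ according to the parity of the top. By \eqref{E:loewy}, the images of the two parts in $N$ have radicals of opposite parities, so they intersect trivially. Hence the top of $N$ has one parity and its socle has the other. In particular $DN\not\cong N$.

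It follows that $Y$ is an orthogonal sum of projective, simple and hyperbolic modules. The map $\st$ is additive. It vanishes on projective modules, since $\varphi^\dagger\varphi'\ne0$ would make $L$ a summand. It also vanishes on modules isometric to their own negatives, which include the hyperbolic ones. This proves the first formula.

Both of these classes of modules are stable under tensor product with any Hermitian module. So $\st(Y\otimes Y')$ depends only on $\st(Y)$ and $\st(Y')$, and defines an associative product on $\mathsf A$. By Lemma \ref{L:domain} and the orthogonal decompositions in Lemma \ref{L:x}, multiplication by $u^{\pm1}$ and by $x$ is the same for this product as in $\mathsf A$. Hence the two products agree.
\end{proof}

\begin{theo}\label{T:total}
Let $\Sigma$ be a connected Hermitian surface of genus $g\ge1$, not necessarily admissible. Then the two sides of \eqref{E:main} are congruent modulo $z^{g-1}$ in $\C[u^{\pm1}]$. If $g\ge2$, then
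\[
\sum_k\sgn\VV_k(\Sigma)=
\begin{cases}
[M]\big|_{x=0,\,u=1}&\text{if $r$ is odd,}\\
0&\text{if $r$ is even.}
\end{cases}
\]
\end{theo}

\begin{proof}
Let $\psi\colon\mathsf A\to\C[u^{\pm1}]$ take the coefficient of $U_{r-2}$. For $0\le j\le r-2$, Lagrange interpolation gives
\[
\sum_{p(x)=z}\frac{U_j}{U_{r-1}\,p'}=\frac1z\sum_{p(x)=z}\frac{xU_j}{p'}=\frac{\delta_{j,r-2}}{z}.
\]
Combining this with Propositions \ref{P:gram} and \ref{P:sphere} and Lemmas \ref{L:allhandles} and \ref{L:st}, we obtain
\begin{equation}\label{E:correction}
(-1)^{r-1}\sum_k\sgn\VV_k(\Sigma)\,s^{-k}=\Tr(\Theta^{g-1}[M])-\frac1z\,\psi\Big(\st(M)\prod_{i=1}^g\st(\HH_{a_i,b_i})\Big).
\end{equation}
The left side and the first term on the right are Laurent polynomials. Take $g=1$ and $M=L_{j+lr}$, with $0\le j\le r-2$ and $j+lr$ even. In $\mathsf A$ we have the usual fusion rule $\psi(U_iU_j)=\delta_{i+j,r-2}$. So $z$ divides the coefficient of $U_{r-2-j}$ in $\st(\HH_{a,b})$. For odd $r$ every $j$ is available. For even $r$ the even $j$ suffice, because $\HH_{a,b}$ has degree $0$. Thus $\st(\HH_{a,b})\in z\mathsf A$, and the last term of \eqref{E:correction} is divisible by $z^{g-1}$.

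Now let $g\ge2$ and set $u=1$, so that $z=0$. The sum in \eqref{E:main} runs over the roots of $xU_{r-1}$, counted with multiplicity, and the roots of $U_{r-1}$ contribute nothing. For even $r$ there are no others. For odd $r$ the root $x=0$ remains, and $U_{r-1}(0)p'(0)=U_{r-1}(0)^2=1$.
\end{proof}

\end{document}
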